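\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Projections of Sets Defined by Few Quadratic Inequalities]
{A Direct Proof of the Bound on the Betti Numbers of Projections of Sets
Defined by Few Quadratic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\ell$ non-strict quadratic inequalities define a compact set
$S\subset\R^{k+m}$, and let $\pi(S)$ be its projection to $\R^m$. Basu and
Zell showed that $b_0(\pi(S))+\cdots+b_q(\pi(S))\le (k+m)^{O(q\ell)}$ for
$q\ge1$, by combining the descent spectral sequence with Barvinok's bound for
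sets defined by quadratic inequalities. We give a short proof which uses
neither. It bounds the sum by the number of critical points of one
polynomial, and yields the explicit estimate
$((12q+6)(k+m+2))^{(q+1)\ell}$. We also recover their complexity bound for
computing these Betti numbers, and show by an example that an exponent of
order $q\ell$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Betti numbers of a semi-algebraic set can be exponentially large in the
number of variables, even if the set is given by one equation of degree four.
Degree two is different. Barvinok~\cite{Barvinok} proved that the Betti
numbers of a subset of $\R^k$ defined by $\ell$ quadratic inequalities add up
to at most $k^{O(\ell)}$. His result does not apply to a projection of such a
set, whose description may require polynomials of high degree. Basu and
Zell~\cite[Theorem~1.2]{BZ} showed that the Betti numbers of the projection
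in low degrees are nevertheless polynomially bounded. The purpose of this
paper is to give a simple proof of their theorem, in the following explicit
form. Throughout, $k,m,\ell\ge1$, and $b_i$ is the dimension of the $i$-th
singular homology group with rational coefficients.

\begin{theorem}
\label{the:main}
Let $P_1,\ldots,P_\ell$ be real polynomials of degree at most two such that
\[
S=\{(x,y)\in\R^k\times\R^m \mid P_1(x,y)\ge0,\ldots,P_\ell(x,y)\ge0\}
\]
is compact, and let $\pi(x,y)=y$. Then, for every $q\ge0$,
\begin{equation}
\label{eqn:main}
\sum_{i=0}^q b_i(\pi(S))\le\bigl((12q+6)(k+m+2)\bigr)^{(q+1)\ell}.
\end{equation}
For every $q\ge1$ the sum is at most $(k+m)^{14q\ell}$.
\end{theorem}

The argument in~\cite{BZ} rests on two substantial theorems. The first is an
inequality of Gabrielov, Vorobjov and Zell~\cite{GVZ}, derived from the
descent spectral sequence, which bounds the Betti numbers of $\pi(S)$ by
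those of the fibered powers of $S$. The second is Barvinok's bound, which is
applied to each power. Both have alternatives. Descent can be replaced by the
comparison of $\pi(S)$ with a finite fibered join, which relies on the high
connectivity of joins~\cite{BZToda}. Barvinok's bound can be proved with a
spectral sequence of Agrachev (see~\cite{BPR}), or by deforming to
non-singular complex complete intersections and using the Mayer-Vietoris and
Smith inequalities~\cite{BK,BR}.

The proof given here uses none of these tools, and no earlier bound on Betti
numbers. It needs only triangulations, Sard's theorem, the Morse inequality
and B\'ezout's theorem for two groups of variables, and it is valid for any
field of coefficients.

Basu and Zell also gave an algorithm which computes
$b_0(\pi(S)),\ldots,b_q(\pi(S))$ with complexity $(k+m)^{2^{O(q\ell)}}$. It
builds a double complex from the output of a modified version of an algorithm
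of Basu~\cite{Basu}. We obtain the same complexity from one call to the
unmodified algorithm (Corollary~\ref{cor:algorithm}). Finally,
Example~\ref{ex:grid} gives a negative answer to the question, raised
in~\cite[Section~8]{BZ}, of whether the dependence on $q$ can be removed from
Theorem~\ref{the:main}.

\section{Main Ideas}
\label{sec:ideas}

Slack variables turn $\pi(S)$ into the projection $Y$ of a compact algebraic
set $\{F(\xi,y)=0\}$, where $F$ is a sum of squares of $\ell$ quadratic
polynomials. If a solution $\xi$ could be chosen continuously in $y$, then
$Y$ would be a retract of this set. In general there is no such choice. Over
the $q$-skeleton of $Y$, however, one can make $q+1$ continuous guesses
$\xi_0,\ldots,\xi_q$ so that at each point one of them is nearly a solution.
In other words, the skeleton lifts to the region where the product
\[
G=F(\xi_0,y)\cdots F(\xi_q,y)
\]
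is small. Conversely, if the $\xi_i$ are bounded and $G$ is small, then $y$
is near $Y$. So the homology of $Y$ up to degree $q$ is a quotient of that of
a sublevel set of a Morse perturbation of $G$. We never need to determine the
homotopy type of this sublevel set. It is enough to count critical points,
and there are few of them because $G$ is a polynomial in only $(q+1)\ell$
quadratic functions.

The ingredients have precedents. Adding a squared distance to a sum of
squares, and then applying the theorems of Morse and B\'ezout, goes back to
Milnor~\cite{Milnor64}. Safey El Din and Tr\'ebuchet~\cite{ST} count critical
points by exploiting the bihomogeneous structure of the Lagrange equations;
see also~\cite{NR} for the count under quadratic constraints. The zero set of
$G$ is a fiberwise fat wedge, and takes the place of the fibered joins
of~\cite{GVZ,BZToda}. The lift comes from coloring a barycentric subdivision,
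which is the classical way to bound the Lusternik-Schnirelmann category or
the Schwarz genus in terms of the dimension (see~\cite{James,Schwarz} for
these notions). Our contribution is to combine these ideas in one function.

Section~\ref{sec:prelim} states the classical facts that we use, and
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{the:main}.
The algorithm is in Section~\ref{sec:algorithm} and the example is in
Section~\ref{sec:conclusion}. Neither is needed for the proof.

\section{Topological and Algebraic Preliminaries}
\label{sec:prelim}

\subsection{Triangulations}
\label{subsec:triangulation}
A compact semi-algebraic set $Y\subset\R^m$ is homeomorphic to a finite
simplicial complex~\cite[Theorem~9.2.1]{BCR}. It is therefore a retract of
an open subset of $\R^m$~\cite[Theorem~A.7]{Hatcher}. If $K\subset Y$ is the
$q$-skeleton of a triangulation, then $H_i(K)\to H_i(Y)$ is onto for
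$i\le q$, since $K$ contains every simplicial $i$-cycle.

\subsection{The Morse inequality}
\label{subsec:morse}
Let $f:\R^n\to\R$ be a smooth function whose sublevel sets $\{f\le c\}$ are
compact and whose critical points are non-degenerate. Then the sum of the
Betti numbers of any sublevel set is at most the number of critical points of
$f$ \cite[Theorem~3.5 and the remark after its proof]{Milnor63}.

\subsection{B\'ezout's theorem}
\label{subsec:bezout}
Consider $n+s$ polynomial equations in $(w,u)\in\C^n\times\C^s$, where the
$i$-th equation has degree at most $c_i$ in $w$ and at most $d_i$ in $u$. The
number of isolated solutions is at most the coefficient of $\alpha^n\beta^s$
in $\prod_i(c_i\alpha+d_i\beta)$. No genericity is assumed, and the system
may also have non-isolated solutions (see~\cite{MS}
or~\cite[Section~8.4]{SW}).

\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

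Write $\xi=(x,z)\in\R^k\times\R^\ell$ and $Q_j(\xi,y)=P_j(x,y)-z_j^2$. The
set $V$ of common real zeros of $Q_1,\ldots,Q_\ell$ is compact, and its
projection $Y$ to $\R^m$ is $\pi(S)$. Scaling all coordinates by a common
factor changes neither degrees nor Betti numbers, so we may assume that
$|\xi|,|y|\le1/(q+2)$ for all $(\xi,y)\in V$. Put
\[
n=(q+1)(k+\ell)+m,\qquad s=(q+1)\ell,
\]
and for $w=(\xi_0,\ldots,\xi_q,y)\in\R^n$ define
\[
p(w)=y,\qquad G(w)=\prod_{i=0}^q\,\sum_{j=1}^{\ell}Q_j(\xi_i,y)^2 .
\]
Then $G\ge0$, and $G(w)=0$ exactly when $(\xi_i,y)\in V$ for some $i$. In
particular, $G(w)=0$ implies $p(w)\in Y$. Let $B$ be the closed unit ball of
$\R^n$, and let $K\subset Y$ be the $q$-skeleton of a triangulation of $Y$.

\begin{lemma}
\label{lem:lift}
For every $\eps>0$ there is a continuous map $\sigma:K\to B$ such that
$p(\sigma(y))=y$ and $G(\sigma(y))\le\eps$ for all $y\in K$.
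\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $|G(w)-G(w')|\le\eps$ whenever $w,w'\in B$ and
$|w-w'|\le\delta$. Subdivide $K$ barycentrically, at least once, until each
simplex has diameter at most $\delta$ as a subset of $\R^m$. Each vertex is
the barycenter of a simplex of the preceding subdivision; color it with the
dimension of that simplex. The colors lie in $\{0,\ldots,q\}$, and the
vertices of any one simplex have distinct colors.

For each vertex $v$, choose $\eta_v$ with $(\eta_v,v)\in V$, and let
$t_v:K\to[0,1]$ be the barycentric coordinate of $v$. The function
$t=\max_v t_v$ is continuous and positive. Define
\[
\sigma_i(y)=\sum_{v\text{ of color }i}\frac{t_v(y)}{t(y)}\,\eta_v,
\qquad
\sigma(y)=(\sigma_0(y),\ldots,\sigma_q(y),y).
\]
Each sum has at most one non-zero term, so $|\sigma_i(y)|\le1/(q+2)$ and
$\sigma(y)\in B$.

Given $y$, take a vertex $v$ with $t_v(y)=t(y)$, and let $i$ be its color.
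Then $\sigma_i(y)=\eta_v$, so $G$ vanishes at the point
$(\sigma_0(y),\ldots,\sigma_q(y),v)$ of $B$. The distance from this point to
$\sigma(y)$ is $|v-y|\le\delta$. Hence $G(\sigma(y))\le\eps$.
\end{proof}

\begin{lemma}
\label{lem:count}
For every $M>0$ there is $a\in B$ such that the critical points of
\[
f(w)=M\,G(w)+|w-a|^2
\]
in $\R^n$ are non-degenerate and number at most $(4q+2)^s\binom{n+s}{s}$.
\end{lemma}

\begin{proof}
By Sard's theorem, there is $a\in B$ such that $2a$ is a regular value of the
map $w\mapsto M\nabla G(w)+2w$. This says that the critical points of $f$ are
non-degenerate. By the inverse function theorem, they are isolated among the
complex solutions of $\nabla f=0$.

Write $Q_{ij}(w)=Q_j(\xi_i,y)$, and let $\Phi(u)=\prod_i\sum_j u_{ij}^2$ for
$u=(u_{ij})\in\C^s$. By the chain rule, forgetting $u$ is a homeomorphism
from the set of complex solutions of
\[
u_{ij}=Q_{ij}(w)\ \text{ for all }i,j,\qquad
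M\sum_{i,j}\frac{\partial\Phi}{\partial u_{ij}}(u)\,\nabla Q_{ij}(w)+2(w-a)=0
\]
to the set of complex solutions of $\nabla f=0$. The first $s$ equations have
degrees at most $(2,1)$ in $(w,u)$. Since each $\nabla Q_{ij}$ is affine, the
last $n$ have degrees at most $(1,2q+1)$. By \S\ref{subsec:bezout}, the
number of isolated solutions is at most the coefficient of $\alpha^n\beta^s$
in $(2\alpha+\beta)^s(\alpha+(2q+1)\beta)^n$, which is
\[
\sum_{h=0}^s\binom sh\binom nh(4q+2)^h\le(4q+2)^s\binom{n+s}{s}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $\rho:U\to Y$ be a retraction, with $U\supset Y$ open in $\R^m$. The
function $G$ is positive on the compact set
$\{w \mid |w|\le4,\ p(w)\notin U\}$. Choose $M>0$ such that $MG>5$ on this
set, take $f$ from Lemma~\ref{lem:count}, and let $N=\{f\le5\}$.

If $w\in N$, then $|w|\le1+\sqrt5\le4$ and $MG(w)\le5$. Hence
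$p(N)\subset U$. Next, take $\sigma$ from Lemma~\ref{lem:lift} with
$\eps=1/M$. Then $f\circ\sigma\le1+2^2=5$, so $\sigma(K)\subset N$. We thus
have maps
\[
K\xrightarrow{\ \sigma\ }N\xrightarrow{\ p\ }U\xrightarrow{\ \rho\ }Y
\]
whose composition is the inclusion of $K$ in $Y$. By
\S\ref{subsec:triangulation}, $H_i(N)\to H_i(Y)$ is onto for $i\le q$. By
\S\ref{subsec:morse}, which applies because $f(w)\ge|w-a|^2$,
\[
\sum_{i=0}^q b_i(Y)\le\sum_{i=0}^q b_i(N)\le(4q+2)^s\binom{n+s}{s}.
\]
Since $\binom{n+s}{s}\le(3(n+s)/s)^s$ and $(n+s)/s\le k+m+2$, this
gives~\eqref{eqn:main}.

For the last assertion we may assume $1\le q\le m$, because $b_i(Y)=0$ for
$i>m$. Then $(12q+6)(k+m+2)\le24(k+m)^2\le(k+m)^7$ and $q+1\le2q$.
\end{proof}

\section{Algorithm for Projections}
\label{sec:algorithm}

As in~\cite{BZ}, we take as given Basu's algorithm for sets defined by
quadratic inequalities, without projection. We need only its numerical
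output.

\begin{theorem}[\cite{Basu}]
\label{the:basu}
The Betti numbers of a subset of $\R^\nu$, $\nu\ge2$, defined by $c$
non-strict inequalities of degree at most two can be computed with
$\nu^{2^{O(c)}}$ arithmetic operations and comparisons. For integer
coefficients of bit-size at most $\tau$, all integers that occur have
bit-size at most $\tau(c\nu)^{2^{O(c)}}$.
\end{theorem}

To compute Betti numbers we need an isomorphism in homology, and not only a
surjection. We therefore allow one more guess, and express by quadratic
inequalities that some guess is correct. Let $J$ be the set of points
$(y,(x_i,u_i,t_i)_{0\le i\le q+1})$ in $\R^m\times(\R^k\times\R\times\R)^{q+2}$
such that, for all $i$ and $j$,
\[
P_j(x_i,y)+u_i\ge0,\qquad t_i\ge0,\qquad t_iu_i\le0,\qquad
t_0+\cdots+t_{q+1}=1.
\]
This is a quadratic version of the fibered join of~\cite{BZToda}, and the
next proposition is the counterpart of the comparison result proved there.
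Its proof uses the Vietoris-Begle theorem~\cite[Theorem~6.9.15]{Spanier} in
the following form. If the fibers of a continuous semi-algebraic surjection
between compact semi-algebraic sets have zero reduced homology in degrees at
most $q$, then the map induces isomorphisms in homology in these degrees.

\begin{proposition}
\label{prop:J}
We have $b_i(J)=b_i(\pi(S))$ for $0\le i\le q$.
\end{proposition}

\begin{proof}
At each point of $J$ some $t_i$ is positive, so $u_i\le0$ and $(x_i,y)\in S$.
Thus $J$ projects into $\pi(S)$, and we may assume $S\neq\emptyset$. Let $R$
be any number with $|x|\le R$ on $S$, and put
\[
\mu=R+\max\{|P_j(x,y)| \mid 1\le j\le\ell,\ |x|\le R,\ y\in\pi(S)\}.
\]
Let $J_R$ be the compact subset of $J$ on which $|x_i|\le R$ and $u_i\le\mu$
for all $i$. These sets increase with $R$, and each compact subset of $J$
lies in one of them, so $H_*(J)=\varinjlim H_*(J_R)$. It therefore suffices
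to show that the fiber of $J_R$ over each $y\in\pi(S)$ is non-empty and has
zero reduced homology in degrees at most $q$.

Fix $y\in\pi(S)$, and let
\[
D=\{(x,u) \mid |x|\le R,\ -\min_j P_j(x,y)\le u\le\mu\},
\qquad A=D\cap\{u\le0\}.
\]
The set $A$ is non-empty, and raising $u$ to $\mu$ shows that $D$ is
contractible. Forgetting $t$ maps the fiber of $J_R$ onto the set $T$ of
points of $D^{q+2}$ with at least one entry in $A$. The fibers of this map
are faces of a simplex, so it is an isomorphism in homology. By the K\"unneth
formula, $H_*(D^{q+2},T)\cong H_*(D,A)^{\otimes(q+2)}$. This vanishes in
degrees at most $q+1$, because $H_0(D,A)=0$. Hence
$\widetilde H_i(T)\cong H_{i+1}(D^{q+2},T)=0$ for $i\le q$.
\end{proof}

\begin{corollary}[\cite{BZ}]
\label{cor:algorithm}
For $S$ as in Theorem~\ref{the:main} and $q\ge1$, the numbers
$b_0(\pi(S)),\ldots,b_q(\pi(S))$ can be computed with complexity
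$(k+m)^{2^{O(q\ell)}}$. For integer coefficients of bit-size at most $\tau$,
all integers that occur have bit-size at most $\tau(k+m)^{2^{O(q\ell)}}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:basu} to $J$, with $\nu=m+(q+2)(k+2)$ and
$c=(q+2)(\ell+2)+2$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have derived the bound of Basu and Zell from a count of the critical
points of one polynomial. The exponent $(q+1)\ell$ is the number of quadratic
functions from which $G$ is built. The following example shows that it has
the right order.

\begin{example}
\label{ex:grid}
For $d\ge2$, let $E_d$ be the set of $(x,\lambda)\in\R^d\times\R$ with
\[
\sum_{i=0}^{d-1}x_i^2=1,\qquad
\sum_{i=0}^{d-1}i\,x_i^2=\lambda,\qquad
\sum_{i=0}^{d-1}i^2x_i^2=\lambda^2 .
\]
These equations imply $\sum_i(i-\lambda)^2x_i^2=0$. So $E_d$ consists of the
points $(\pm e_i,i)$, where $e_0,\ldots,e_{d-1}$ is the standard basis. For
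$q,r\ge1$, let $S$ be the set of tuples made of points
$(x^{(h)},\lambda_h)\in E_d$ for $0\le h<r$, a point
$(x,\lambda)\in E_{q+1}$ and a point $y\in\R^{q+1}$, subject to
\[
\langle x,y\rangle=\sum_{h=0}^{r-1}d^h\lambda_h,\qquad
|y|^2\le(q+1)d^{2r}.
\]
This set is compact. Counting each equation as two inequalities, we have
$\ell=6r+9$, $k=r(d+1)+q+2$ and $m=q+1$. The projection $\pi(S)$ consists of
the points of the ball $|y|^2\le(q+1)d^{2r}$ at which some coordinate is an
integer of absolute value less than $d^r$. The bounded components of its
complement are $(2d^r-2)^{q+1}$ open unit cubes. By Alexander duality,
\[
b_q(\pi(S))=(2d^r-2)^{q+1}.
\]
For fixed $q$ and $r$, and $d\to\infty$, this has order
$(k+m)^{(q+1)(\ell-9)/6}$. For $r=1$ and $d=2$ we get $\ell=15$, $k=m+4$ and
$b_{m-1}(\pi(S))=2^m$. Thus a fixed number of quadratic inequalities can
produce a projection with exponentially large Betti numbers.
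\end{example}

We do not know the best constant in the exponent. We also leave open the
problem, posed in~\cite{BZ}, of computing
$b_0(\pi(S)),\ldots,b_q(\pi(S))$ with complexity $(k+m)^{O(q\ell)}$. By
Proposition~\ref{prop:J}, it would be enough to improve the complexity in
Theorem~\ref{the:basu} to $\nu^{O(c)}$.

\end{document}
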